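\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hm}{H^1_{\max}}
\newcommand{\Ha}{H^1_{\mathrm{at}}}
\newcommand{\Hq}{H^1_{\mathrm{quad}}}
\newcommand{\sump}{\sum\nolimits'}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{Hardy spaces on arbitrary graphs and a sharp $L^1$ estimate\\ for the Riesz transform}
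\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be any weighted graph and $P$ its reversible random walk. We consider the Hardy space defined by the maximal function of the harmonic extension along random paths. We prove that the Riesz transform $d(I-P)^{-1/2}$ maps this space into an atomic Hardy space of $1$-forms, and hence into $L^1$, with an absolute constant. No doubling property or heat kernel bound is assumed. More precisely, the transform is controlled by the geometric mean of the Hardy norm and the $L^1$ norm of the vertical maximal function. The exponent $\frac12$ is optimal, and vertical maximal or square functions alone do not suffice. On doubling graphs, our space contains the molecular Hardy spaces of every order.
\end{abstract}

\tableofcontents

\bigskip

Throughout, $A\lesssim B$ stands for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. In Sections 2 and 3 and in the appendix, all constants are absolute. Functions are real valued, $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$. Inclusions between Banach spaces are continuous.

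\section{Introduction and statement of the results}

The Riesz transforms are unbounded on $L^1(\R^n)$, and there are two classical substitutes. They are of weak type $(1,1)$, and they map the Hardy space $H^1(\R^n)$ into $L^1(\R^n)$ (see \cite{FS}). For a long time, both facts were extended to manifolds and graphs only under geometric assumptions.

On graphs, the $H^1$-$L^1$ estimate was obtained by Russ \cite{Russ} under the doubling property and a Poincar\'e inequality, and by Bui and Duong \cite{BD} under the doubling property and a Gaussian upper bound. Following the work of Auscher, McIntosh and Russ on manifolds \cite{AMR}, Feneuil \cite{Fen} removed the Gaussian bound. His theorem applies to lazy random walks on doubling graphs, and to molecules whose order of cancellation exceeds a quarter of the doubling dimension.

The weak type estimate has recently been freed from geometry. Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free bound in $\R^n$ by means of an obstacle problem. This method gave the weak type $(1,1)$ on complete manifolds in the work of Chen, Jiang, Li and Li \cite{CJLL}, and on locally finite graphs in the work of Wang \cite{Wang}.

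In this paper we remove the geometric assumptions from the other endpoint estimate. Without the doubling property, metric cones need not reflect the behaviour of the random walk, so we replace them by the paths of the walk. We also determine exactly how much of the estimate can be carried by the smaller, vertical, maximal function.

\subsection{The discrete setting}

A \emph{weighted graph} is a countable set $\Gamma$ with weights $\mu_{xy}=\mu_{yx}\ge0$ such that
\[
0<m(x):=\sum_y\mu_{xy}<\infty\qquad\forall x\in\Gamma,
\]
and such that the edge set $E=\{(x,y):\mu_{xy}>0\}$ makes $\Gamma$ connected. Loops and vertices of infinite degree are allowed. The norm of $L^p(\Gamma)=L^p(\Gamma,m)$ is written $\|\cdot\|_p$. The Markov operator and the Laplacian are
\[
Pf(x)=\frac1{m(x)}\sum_y\mu_{xy}f(y),\qquad \Delta=I-P.
\]
The operator $P$ is a contraction on every $L^p(\Gamma)$, is self-adjoint on $L^2(\Gamma)$, and preserves integrals.

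A \emph{$1$-form} is an antisymmetric function $\omega$ on $E$. We set
\[
\|\omega\|_{L^p(E)}^p=\frac12\sum_{x,y}\mu_{xy}|\omega(x,y)|^p,\qquad
|\omega|(x)=\Big(\frac1{2m(x)}\sum_y\mu_{xy}\,\omega(x,y)^2\Big)^{\frac12}.
\]
The differential of $f$ is $df(x,y)=f(x)-f(y)$, and the length of its gradient is $\nabla f=|df|$. One has
\[
\|df\|_{L^2(E)}^2=\|\nabla f\|_2^2=\langle\Delta f,f\rangle .
\]
Hence the \emph{Riesz transform} $d\Delta^{-1/2}$, set equal to $0$ on the kernel of $\Delta$, is a contraction from $L^2(\Gamma)$ to $L^2(E)$. Its value on each edge extends continuously to $f\in L^1(\Gamma)$ (see \cite{Wang}, or Lemma \ref{approx} below). We write $\nabla\Delta^{-1/2}f=|d\Delta^{-1/2}f|$.

\subsection{Assumptions on the graph}

The main theorem requires no assumption. The following conditions appear in its complements. Let $\dist$ be the graph distance, $B(x,r)=\{y:\dist(x,y)<r\}$ and $V(x,r)=m(B(x,r))$. For $B=B(x,r)$ we write $V(B)=V(x,r)$ and $RB=B(x,Rr)$. We also set $C_1(B)=4B$ and $C_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge2$. The conditions are
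\begin{align}
&V(x,2)\le C_{LD}\,m(x)&&\forall x\in\Gamma,\tag{LD}\label{LD}\\
&V(x,2r)\le C\,V(x,r)&&\forall x\in\Gamma,\ \forall r>0,\tag{DV}\label{DV}\\
&\mu_{xx}\ge c\,m(x)&&\forall x\in\Gamma,\tag{LB}\label{LB}
\end{align}
with positive constants. Condition \eqref{DV} implies \eqref{LD}. It also implies $V(x,Rr)\lesssim R^DV(x,r)$ for $R\ge1$ and some $D$. The infimum of these $D$ is denoted by $d_0$.

\subsection{Definition of Hardy spaces on weighted graphs}

Let $\HH=\Gamma\times\N$ be the half-space over $\Gamma$, and $\HH_+=\Gamma\times\N^*$. Let $Z_t=(X_t,Y_t)$, $t\in\N$, be the following Markov chain. From $(x,n)\in\HH_+$, with probability $\frac13$ each, it goes to $(x,n+1)$, goes to $(x,n-1)$, or lets $x$ make one step according to $P$. It is stopped at the first time $\tau$ when $Y_\tau=0$, which is almost surely finite.

The \emph{Poisson operator} is $Qf(x)=\EE_{(x,1)}f(X_\tau)$. Conditioning on the number of horizontal steps shows that $Q$ is a convex combination of the powers of $P$. The Markov property gives $\EE_{(x,n)}f(X_\tau)=Q^nf(x)$ and $3Q=I+Q^2+PQ$, that is
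\begin{equation}\label{Qeq}
(I-Q)^2=\Delta Q .
\end{equation}
Thus $Q=q(\Delta)$ on $L^2(\Gamma)$, where $q(t)$ is the root in $(0,1]$ of $(1-q)^2=tq$.

\begin{defi}
For $f\in L^1(\Gamma)$, let $F(x,n)=Q^nf(x)$ be its harmonic extension, and let
\[
f^*=\sup_{t\le\tau}|F(Z_t)|,\qquad \cM f(x)=\sup_{n\in\N}|F(x,n)|.
\]
We say that $f\in\Hm(\Gamma)$ if
\[
\|f\|_{\Hm}:=\sup_{n\in\N}\ \sum_{x\in\Gamma}m(x)\,\EE_{(x,n)}f^*<\infty .
\]
\end{defi}

\begin{rmq}\label{basic}
This is the discrete form of the probabilistic Hardy space of Burkholder, Gundy and Silverstein \cite{BGS}, Meyer \cite{Meyer2} and Varopoulos \cite{Var}. By Doob's inequality, the same definition with an exponent $p>1$ gives the $L^p$ norm.

One has $\|f\|_1\le\|f\|_{\Hm}$, and $f^*\le\sum_if_i^*$ whenever $f=\sum_if_i$ in $L^1$. So $\Hm(\Gamma)$ is a Banach space. It contains $\Delta^2L^1(\Gamma)$ on every graph (Remark \ref{nontrivial}).
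\end{rmq}

We now recall the spaces of \cite{Fen}, which are defined under \eqref{DV}.

\begin{defi}
Let $M\in\N^*$ and $\epsilon>0$. An \emph{$(M,\epsilon)$-molecule} is a function
\[
a=(I-P^{s_1})\cdots(I-P^{s_M})b\qquad\text{or}\qquad a=[I-(I+s\Delta)^{-1}]^Mb,
\]
where $s,s_i\in\N^*$, $s\le s_i\le2s$ and, for some ball $B$ of radius $\sqrt s$,
\begin{equation}\label{size}
\|b\|_{L^2(C_j(B))}\le2^{-j\epsilon}V(2^jB)^{-\frac12}\qquad\forall j\ge1 .
\end{equation}
The space $H^1_{M,\epsilon}(\Gamma)$ consists of the sums $\sum\lambda_ia_i$, where the $a_i$ are such molecules and $(\lambda_i)\in\ell^1$. Its norm is the infimum of $\sum|\lambda_i|$.
\end{defi}

For $\beta>0$, the conical square function is
\[
L_\beta f(x)=\Big(\sum_{l\ge0}\ \sum_{\dist(x,y)^2\le l}\frac{(l+1)^{2\beta-1}}{V(x,\sqrt{l+1})}|\Delta^\beta P^lf(y)|^2m(y)\Big)^{\frac12}.
\]
Suppose that $\Gamma$ is infinite, has bounded degree, and satisfies \eqref{DV} and \eqref{LB}. According to \cite[Section 1.6]{Fen}, the spaces $H^1_{M,\epsilon}(\Gamma)$ with $M>d_0/4$ then coincide. We denote this common space by $\Hq(\Gamma)$. Its norm is equivalent to $\|L_\beta f\|_1$ for $f\in L^2(\Gamma)$, and $\nabla\Delta^{-1/2}$ maps it into $L^1(\Gamma)$.

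We shall also consider the vertical square functions
\[
G_\beta f=\Big(\sum_{l\ge0}(l+1)^{2\beta-1}|\Delta^\beta P^lf|^2\Big)^{\frac12},\qquad
G_\nabla f=\Big(\sum_{l\ge0}(\nabla P^lf)^2\Big)^{\frac12}.
\]

\subsection{Definition of a Hardy space of 1-forms}

Our atoms are attached to arbitrary sets rather than to balls.

\begin{defi}
An \emph{atom} is a $1$-form $db$, where $b$ vanishes outside a set $\Omega\subset\Gamma$ of finite measure and $\|db\|_{L^2(E)}\le m(\Omega)^{-1/2}$. The space $\Ha(E)$ consists of the sums $\sum\lambda_i\omega_i$, where the $\omega_i$ are atoms and $(\lambda_i)\in\ell^1$. Its norm is the infimum of $\sum|\lambda_i|$.
\end{defi}

The edges meeting $\Omega$ have total weight at most $m(\Omega)$. Under \eqref{LD}, the vertices at distance at most $1$ from $\Omega$ have measure at most $C_{LD}m(\Omega)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{atL1}
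\|\omega\|_{L^1(E)}\le\|\omega\|_{\Ha}\qquad\text{and, under \eqref{LD},}\qquad\big\||\omega|\big\|_1\le C_{LD}^{1/2}\|\omega\|_{\Ha}.
\end{equation}

\subsection{Main results}

\begin{theo}\label{Main1}
There is an absolute constant $C$ such that, for every weighted graph $\Gamma$ and every $f\in\Hm(\Gamma)$, one has $\|\cM f\|_1\le32\|f\|_{\Hm}$ and
\[
\|d\Delta^{-\frac12}f\|_{\Ha}\le C\,\|\cM f\|_1^{\frac12}\,\|f\|_{\Hm}^{\frac12}.
\]
In particular, the Riesz transform is bounded from $\Hm(\Gamma)$ to $\Ha(E)$.
\end{theo}

Combining this with \eqref{atL1}, we obtain the $H^1$-$L^1$ estimate.

\begin{cor}\label{Main2}
With absolute constants, on every weighted graph,
\[
\|d\Delta^{-\frac12}f\|_{L^1(E)}\lesssim\|\cM f\|_1^{\frac12}\|f\|_{\Hm}^{\frac12}\lesssim\|f\|_{\Hm}.
\]
Under \eqref{LD}, the same bounds, multiplied by $C_{LD}^{1/2}$, hold for $\|\nabla\Delta^{-\frac12}f\|_1$.
\end{cor}

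The next result shows that Corollary \ref{Main2} contains the $H^1$-$L^1$ theorem of \cite{Fen}, and removes its restriction on $M$.

\begin{theo}\label{Main3}
Assume only \eqref{DV}. Then $H^1_{M,\epsilon}(\Gamma)\subset\Hm(\Gamma)$ for every $M\ge1$ and $\epsilon>0$. Consequently, $\nabla\Delta^{-\frac12}$ is bounded from $H^1_{M,\epsilon}(\Gamma)$ to $L^1(\Gamma)$.
\end{theo}

In $\R^n$, the vertical maximal function and the vertical square functions also characterize $H^1$. One could therefore hope that one of them controls the Riesz transform in general. This is false, and the exponent $\frac12$ above cannot be lowered.

\begin{theo}\label{Main4}
There is a graph of bounded degree with $m\equiv1$, satisfying \eqref{LB} and $V(x,r)\simeq r$ for $r\ge1$, which carries finitely supported functions $f_K$ such that $\|\nabla\Delta^{-\frac12}f_K\|_1=1$ and, as $K\to\infty$,
\begin{enumerate}
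\item[(i)] $\big\|\sup_l|P^lf_K|\big\|_1+\|G_\beta f_K\|_1+\|G_\nabla f_K\|_1\to0$ for every $\beta>0$;
\item[(ii)] $\|\cM f_K\|_1^{1-\theta}\|f_K\|_{\Hm}^\theta\to0$ for every $\theta\in[0,\frac12)$.
\end{enumerate}
\end{theo}

Finally, although the condition $M>d_0/4$ is not needed for the Riesz transform, it cannot be relaxed in the square function characterization of \cite{Fen}.

\begin{theo}\label{Main5}
For every integer $D\ge4$ there is a graph of bounded degree, satisfying \eqref{LB} and $V(x,r)\simeq r^D$ for $r\ge1$, with the following property. If $1\le M\le D/4$ and $\beta,\epsilon>0$, then $\|L_\beta a\|_1$ is unbounded over the $(M,\epsilon)$-molecules $a$. On this graph the inclusion $\Hq(\Gamma)\subset\Hm(\Gamma)$ is strict.
\end{theo}

Section 2 gathers the tools on the half-space. Theorem \ref{Main1} is proved in Section 3, Theorem \ref{Main3} in Section 4, and Theorems \ref{Main4} and \ref{Main5} in Section 5.

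\subsection{Comparison with other papers}

\begin{itemize}
\item \textbf{Comparison with \cite{Fen,AMR,BD}.} These papers obtain molecules from the atomic decomposition of tent spaces, which relies on the doubling property. We cut the harmonic extension along the level sets of a majorant, and the proof of Theorem \ref{Main1} never uses the metric. Our space of $1$-forms is not the one of \cite{Fen}, and we do not study $BMO$ duality.

\item \textbf{Comparison with \cite{OSS,CJLL,Wang}.} These papers prove weak type $(1,1)$ estimates, which do not give the integrability of the transform. We share with them the observation that a function with small support has a differential with small support, so that kernel estimates can be avoided. The two support bounds behind \eqref{atL1} are those of \cite{Wang}, and the role of \eqref{LD} for $\nabla$ is discussed in \cite{CCH}. We use no obstacle problem. Its place is taken by the energy estimate of Lemma \ref{rellich}.

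\item \textbf{Comparison with \cite{Stein,Meyer1,LLL,Mei}.} Integrating the Laplacian of a convex function of $F$ against the height is an idea of Stein \cite{Stein} and Meyer \cite{Meyer1}. In \cite{LLL} it is combined with the maximal ergodic inequality to prove the weak type $(1,1)$ of the Poisson $g$-function on complete manifolds. We use both tools. A geometric mean of a conical and a vertical norm appears in Mei's $H^1$-$BMO$ duality inequality \cite{Mei}, under a nonnegative curvature assumption.

\item \textbf{Comparison with \cite{MMVV,San}.} Hardy spaces defined by vertical maximal functions, by atoms and by Riesz transforms are known to differ on some spaces of exponential growth. The graph of Theorem \ref{Main4} has linear growth, and the theorem also covers square functions.
\end{itemize}

\section{Preliminary results}

\subsection{Superharmonic functions on the half-space}

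For a function $U$ on $\HH$ and a nonnegative function $\sigma$ on $\HH_+$, we write
\[
U_n=U(\cdot,n),\qquad [U]=\sup_n\|U_n\|_1,\qquad U^\uparrow=\sup_n|U_n|,\qquad\int\sigma\,d\nu=\sum_{n\ge1}n\|\sigma_n\|_1 .
\]
Let $w(z,z')$ be three times the probability that $Z$ jumps from $z\in\HH_+$ to $z'\in\HH$. When $z$ is fixed, we abbreviate $U=U(z)$, $U'=U(z')$ and $\sump=\sum_{z'}w(z,z')$. We define, on $\HH_+$,
\[
\cL U=\sump(U-U'),\qquad\cD(U)=\sump(U'-U)^2,\qquad\cI(U,W)=\sump\frac{(U'-U)^2}{W+W'},
\]
where $W\ge0$ on $\HH$ and $W>0$ on $\HH_+$. Then
\begin{equation}\label{Lformula}
(\cL U)_n=\Delta U_n+2U_n-U_{n+1}-U_{n-1},\qquad \cL(U^2)=2U\cL U-\cD(U).
\end{equation}
We call $U$ \emph{superharmonic} if $\cL U\ge0$. The minimum of a superharmonic function and a constant is superharmonic. By \eqref{Qeq}, harmonic extensions satisfy $\cL F=0$.

Started at height $N$, the chain spends an expected time $3\min(n,N)$ at height $n\ge1$, and its horizontal steps preserve $m$. Hence, if $\sigma\ge0$ and $\int\sigma\,d\nu<\infty$, the Green potential of $\sigma$ satisfies
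\begin{equation}\label{green}
\cG\sigma(z):=\frac13\EE_z\sum_{t<\tau}\sigma(Z_t),\qquad\cL\cG\sigma=\sigma,\qquad[\cG\sigma]\le\int\sigma\,d\nu .
\end{equation}

\begin{lem}\label{mass}
Let $U\ge0$ with $[U]<\infty$.
\begin{enumerate}
\item[(i)] If $U$ is superharmonic, then $U_{n+1}\ge QU_n$, the norms $\|U_n\|_1$ increase to $[U]$, and $\int\cL U\,d\nu\le[U]$.
\item[(ii)] If $U$ is superharmonic and $U\le1$, then $\int\cD(U)\,d\nu\le2[U]$.
\item[(iii)] If $\sigma,\tilde\sigma\ge0$ and $\sigma\le-\cL U+\tilde\sigma$, then $\int\sigma\,d\nu\le\|U_0\|_1+\int\tilde\sigma\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
If $U$ is superharmonic, $U(Z_t)$ is a nonnegative supermartingale. Starting it at height $n+1$ and stopping it at height $n$ gives $U_{n+1}\ge QU_n$. Since $Q$ preserves integrals, $\|U_n\|_1$ is nondecreasing.

In general, let $s_n=\|U_n\|_1$. As $\Delta U_n$ has integral zero, \eqref{Lformula} gives
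\[
\sum_{n=1}^Nn\sum_x\cL U(x,n)m(x)=s_N-s_0-N(s_{N+1}-s_N).
\]
The sequence $(s_n)$ is bounded, so $\liminf N(s_{N+1}-s_N)\le0\le\limsup N(s_{N+1}-s_N)$. Letting $N\to\infty$ along suitable subsequences proves (i) and (iii).

For (ii), apply (i) to $2U-U^2$, noting that $\cL(2U-U^2)=2(1-U)\cL U+\cD(U)\ge\cD(U)$.
\end{proof}

For $f\in L^1(\Gamma)$ and $\lambda>0$, let
\[
e_\lambda(z)=\mathbb P_z(f^*>\lambda),\qquad\capa_f(\lambda)=[e_\lambda].
\]
The function $e_\lambda$ is the probability of hitting $\{|F|>\lambda\}$. It is therefore the smallest nonnegative superharmonic function that is at least $1$ on this set. We compare it with $Q^n|f|/\lambda$ and $Q^n(f^2)/\lambda^2$, and use Lemma \ref{mass}(i) with monotone convergence. This gives
\begin{equation}\label{cap}
\capa_f(\lambda)\le\min\Big(\frac{\|f\|_1}\lambda,\frac{\|f\|_2^2}{\lambda^2}\Big),\qquad\|f\|_{\Hm}=\int_0^\infty\capa_f(\lambda)\,d\lambda .
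\end{equation}

\subsection{A vertical maximal inequality}

We use Hopf's maximal inequality (see \cite[Chapter 1]{Kre}). Since $Q$ is a positive contraction of $L^1$ and $L^\infty$, it states that, for $g\ge0$ and $\alpha>0$,
\[
m\Big\{\sup_N\frac1{N+1}\sum_{i=0}^NQ^ig>\alpha\Big\}\le\frac{\|g\|_1}\alpha .
\]

\begin{lem}\label{vertical}
If $U\ge0$ is superharmonic and $[U]<\infty$, then $m\{U^\uparrow>\alpha\}\le16[U]/\alpha$ for all $\alpha>0$.
\end{lem}

\begin{proof}
Replacing $U$ by $\min(U/2\alpha,1)$, it suffices to prove $m\{U^\uparrow>\frac12\}\le32[U]$ when $U\le1$.

Let $g_0=U_0$, $g_k=U_k-QU_{k-1}\ge0$ for $k\ge1$, and $g=\sum_kg_k$. The norms $\|g_k\|_1$ telescope, so $\|g\|_1=[U]$. Since $U_n=\sum_{k\le n}Q^{n-k}g_k$, we have $\sum_{n=0}^NU_n\le\sum_{i=0}^NQ^ig$. By Hopf's inequality, the set
\[
A=\Big\{\sup_N\frac1{N+1}\sum_{n=0}^NU_n>\frac1{16}\Big\}
\]
has measure at most $16[U]$.

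Let $x\notin A$ and $U(x,n)>\frac12$. Then $n\ge1$ and $\sum_{k=n}^{2n}U(x,k)\le\frac{2n+1}{16}$, so $U(x,k)\le\frac18$ for some $k\in(n,2n]$. By the Cauchy--Schwarz inequality,
\[
\frac9{64}\le n\sum_{i=n}^{k-1}\big(U(x,i+1)-U(x,i)\big)^2\le\sum_{i\ge1}i\,\cD(U)(x,i).
\]
By Lemma \ref{mass}(ii), these points $x$ form a set of measure at most $\frac{128}9[U]\le16[U]$.
\end{proof}

\subsection{The energy of a vertical sum}

The next lemma is a discrete Rellich identity for functions that need not be harmonic. It turns an $L^1$ bound on $\cL\Phi$ into an $L^2$ bound on a differential. For $K\in\N^*$, set
\[
\Pi_K\Phi=\frac1K\sum_{N=1}^K\sum_{n=1}^N\Phi_n .
\]

\begin{lem}\label{rellich}
If $|\Phi|\le\lambda$ on $\HH$ and $[\Phi]<\infty$, then for every $K$,
\[
\|d\,\Pi_K\Phi\|_{L^2(E)}^2\le\lambda\Big(5[\Phi]+2\int|\cL\Phi|\,d\nu\Big).
\]
\end{lem}

\begin{proof}
Each $\Phi_n$ belongs to $L^1\cap L^\infty$. Let $\Sigma_0=\Psi_0=0$ and, for $n\ge1$, let $\Sigma_n=\Phi_1+\dots+\Phi_n$ and $\Psi_n=\Sigma_n+\Sigma_{n-1}$. Then $|\Psi_n|\le2n\lambda$. Write $\partial_n=\Phi_{n+1}-\Phi_n$. By \eqref{Lformula},
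\[
\langle\Delta\Sigma_n,\Sigma_n\rangle-\langle\Delta\Sigma_{n-1},\Sigma_{n-1}\rangle=\langle\Delta\Phi_n,\Psi_n\rangle=\langle(\cL\Phi)_n,\Psi_n\rangle+\langle\partial_n-\partial_{n-1},\Psi_n\rangle .
\]
For $n\ge1$ one has $\partial_n(\Psi_{n+1}-\Psi_n)=\Phi_{n+1}^2-\Phi_n^2$. Summation by parts therefore gives, pointwise,
\[
\sum_{n=1}^N(\partial_n-\partial_{n-1})\Psi_n=\partial_N\Psi_N+\Phi_0\Phi_1-\Phi_N^2 .
\]
Hence
\begin{equation}\label{rel1}
\|d\Sigma_N\|_{L^2(E)}^2\le2\lambda\int|\cL\Phi|\,d\nu+\lambda[\Phi]+\langle\partial_N,\Psi_N\rangle .
\end{equation}
A second summation by parts gives
\[
\sum_{N=1}^K\langle\partial_N,\Psi_N\rangle=\langle\Phi_{K+1},\Psi_K\rangle-\sum_{N=1}^K\langle\Phi_N,\Psi_N-\Psi_{N-1}\rangle\le4K\lambda[\Phi].
\]
We conclude by averaging \eqref{rel1} over $1\le N\le K$ and using the convexity of the squared norm.
\end{proof}

\subsection{Approximation of the Riesz transform}

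\begin{lem}\label{approx}
There is an operator $S$ with $\|S\|_{1\to1}\lesssim1$ such that, for every $f\in L^1(\Gamma)$ and every edge $(x,y)$,
\[
d\Delta^{-\frac12}f(x,y)=dSf(x,y)+\lim_{K\to\infty}d\,\Pi_KF(x,y).
\]
More precisely, the right-hand side is a continuous linear functional on $L^1(\Gamma)$, which agrees with the left-hand side on $L^1\cap L^2$.
\end{lem}

\begin{proof}
For $q=q(t)$ we have $(1-q)^2=tq$ and $(1+q)^2=(4+t)q$. Thus, for $t>0$,
\[
\frac12+\sum_{n\ge1}q^n=\frac{1+q}{2(1-q)}=\frac{\sqrt{1+t/4}}{\sqrt t}=t^{-\frac12}+t^{\frac12}h(t),\qquad h(t)=\frac{\sqrt{1+t/4}-1}t .
\]
Let $S=\frac12I-\Delta^{1/2}h(\Delta)$. The function $h$ is holomorphic for $|t|<4$, and $\|\Delta\|_{1\to1}\le2$. The binomial series gives $\|\Delta^{1/2}\|_{1\to1}\le2$. So $\|S\|_{1\to1}\lesssim1$.

Let $f\in L^2$. By the spectral theorem and dominated convergence, $\Delta^{1/2}(Sf+\Pi_KF)$ converges in $L^2$ to the projection of $f$ onto $(\ker\Delta)^\perp$. Hence $d(Sf+\Pi_KF)\to d\Delta^{-1/2}f$ in $L^2(E)$.

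It remains to bound the functionals $f\mapsto d\,\Pi_KF(x,y)$ on $L^1$, uniformly in $K$. We may assume $f\ge0$. Let $\lambda=\|f\|_1/\min(m(x),m(y))$. The function $\Phi=\min(F,\lambda)$ is superharmonic and equals $F$ on $\{x,y\}\times\N$. Lemmas \ref{rellich} and \ref{mass}(i) give $\mu_{xy}|d\,\Pi_KF(x,y)|^2\le7\lambda\|f\|_1$, as required.
\end{proof}

\section{Atomic decomposition of the Riesz transform}

In this section we fix $f\in\Hm(\Gamma)$, normalized by $\|f\|_{\Hm}=1$. We set
\[
\eta=\|f\|_1\in(0,1].
\]
We first construct a majorant $W$ of $|F|$ whose vertical maximal function is no larger in norm than that of $F$, up to a constant. We then cut $F$ along the level sets of $W$, and apply Lemma \ref{rellich} to each piece.

\subsection{Two majorants of the harmonic extension}

\begin{prop}\label{rho}
The function $\rho=\int_0^\infty e_\lambda^2\,d\lambda$ satisfies $\rho\ge|F|$ on $\HH$, $\rho>0$ on $\HH_+$, and
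\[
\|\rho^\uparrow\|_1\le32,\qquad\int|\cL\rho|\,d\nu\le4,\qquad\int\cI(\rho,\rho)\,d\nu\le4 .
\]
\end{prop}

\begin{proof}
We have $e_\lambda(z)=1$ for $\lambda<|F(z)|$, so $\rho\ge|F|$. From any $z\in\HH_+$, the chain ends with positive probability at a point where $f\ne0$, so $\rho(z)>0$.

Recall from \eqref{cap} that $\int_0^\infty[e_\lambda]\,d\lambda=1$. By Lemma \ref{vertical},
\[
\|e_\lambda^\uparrow\|_2^2=\int_0^12\alpha\,m\{e_\lambda^\uparrow>\alpha\}\,d\alpha\le32[e_\lambda],
\]
and the first estimate follows by integrating in $\lambda$.

By \eqref{Lformula}, $|\cL(e_\lambda^2)|\le2\cL e_\lambda+\cD(e_\lambda)$. Lemma \ref{mass} gives $\int|\cL(e_\lambda^2)|\,d\nu\le4[e_\lambda]$, whence the second estimate.

Finally, by the Cauchy--Schwarz inequality,
\[
(\rho'-\rho)^2\le\int_0^\infty(e_\lambda'+e_\lambda)^2d\lambda\int_0^\infty(e_\lambda'-e_\lambda)^2d\lambda\le2(\rho+\rho')\int_0^\infty(e_\lambda'-e_\lambda)^2d\lambda .
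\]
So $\cI(\rho,\rho)\le2\int_0^\infty\cD(e_\lambda)\,d\lambda$, and Lemma \ref{mass}(ii) gives the third estimate.
\end{proof}

\begin{prop}\label{W}
The function $W=|F|+\eta\rho$ satisfies
\[
\|W^\uparrow\|_1\le33\|\cM f\|_1,\qquad\int\big(|\cL W|+\cI(F,W)+\cI(W,W)\big)\,d\nu\lesssim1 .
\]
\end{prop}

\begin{proof}
The first estimate follows from Proposition \ref{rho}, since $\eta=\|f\|_1\le\|\cM f\|_1$. As $\cL|F|\le0$, Lemma \ref{mass}(iii) gives $\int\big|\cL|F|\big|\,d\nu\le\eta$. Hence $\int|\cL W|\,d\nu\le5$. Moreover, $|W'-W|\le|F'-F|+\eta|\rho'-\rho|$ and $W\ge\eta\rho$, so
\[
\cI(W,W)\le2\cI(F,W)+2\cI(\rho,\rho).
\]
It remains to estimate $\cI(F,W)$.

\smallskip
\noindent\textbf{1. A convexity estimate.} Let $r=F/\rho\in[-1,1]$, with $r=0$ where $\rho=0$. Denoting derivatives by dots, let $\varphi$ be the even convex function with
\[
\varphi(0)=\dot\varphi(0)=0,\qquad\ddot\varphi(s)=\frac1{|s|+\eta}.
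\]
For $|s|\le1$ we have
\[
0\le\varphi(s)\le\frac{|s|}\eta,\qquad s\dot\varphi(s)-\varphi(s)=\int_0^{|s|}t\,\ddot\varphi(t)\,dt\in[0,1].
\]
By Taylor's formula,
\[
\mathcal R:=\varphi(r')-\varphi(r)-\dot\varphi(r)(r'-r)\ge\frac{(r'-r)^2}{2(|r|+|r'|+\eta)} .
\]
Let $U=\rho\,\varphi(r)$, so that $0\le U\le|F|/\eta$. Using $F=r\rho$ and $F'=r'\rho'$, we get
\[
U'-U=\rho'\mathcal R+\dot\varphi(r)(F'-F)+\big(\varphi(r)-r\dot\varphi(r)\big)(\rho'-\rho).
\]
Summing over $z'$ and using $\cL F=0$, we obtain $\sump\rho'\mathcal R\le-\cL U+|\cL\rho|$. Since $\|U_0\|_1\le\|f\|_1/\eta=1$, Lemma \ref{mass}(iii) yields
\begin{equation}\label{bellman}
\int\sump\rho'\mathcal R\,d\nu\le5 .
\end{equation}

\noindent\textbf{2. Conclusion.} Let $\rho_-=\min(\rho,\rho')$. Let $r_+=r$ if $\rho\ge\rho'$, and $r_+=r'$ otherwise. Then
\[
F'-F=\rho_-(r'-r)+r_+(\rho'-\rho).
\]
Since $W=\rho(|r|+\eta)$, we have
\[
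W+W'\ge\rho_-(|r|+|r'|+\eta),\qquad W+W'\ge\tfrac12|r_+|(\rho+\rho').
\]
Therefore
\[
\frac{(F'-F)^2}{W+W'}\le\frac{2\rho_-(r'-r)^2}{|r|+|r'|+\eta}+\frac{4|r_+|(\rho'-\rho)^2}{\rho+\rho'}\le4\rho'\mathcal R+\frac{4(\rho'-\rho)^2}{\rho+\rho'} .
\]
By \eqref{bellman} and Proposition \ref{rho}, $\int\cI(F,W)\,d\nu\le36$.
\end{proof}

\subsection{Cutting the harmonic extension}

Fix a smooth function $\chi\ge0$, compactly supported in $(\frac12,2)$, such that $\sum_{k\in\Z}\chi(2^{-k}t)=1$ for $t>0$. Set
\[
\Phi^k=F\,\chi(2^{-k}W),\qquad A_k=\int|\cL\Phi^k|\,d\nu .
\]
Since $|F|\le W$, we have $F=\sum_k\Phi^k$, with at most two nonzero terms at each point.

\begin{prop}\label{pieces}
One has $\sum_{k\in\Z}A_k\lesssim1$.
\end{prop}

\begin{proof}
Let $\Theta_k(s,t)=s\chi(2^{-k}t)$. For $v=(s,t)$ with $|s|\le t$ and $t>0$, the derivatives of $\Theta_k$ satisfy
\[
\sum_k|\Theta_k(v)|\le t,\qquad\sum_k|\mathrm D\Theta_k(v)|\lesssim1,\qquad\sum_k|\mathrm D^2\Theta_k(v)|\lesssim\frac1t .
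\]
We claim that, if also $v'=(s',t')$ with $|s'|\le t'$, then
\begin{equation}\label{taylor}
\sum_k\big|\Theta_k(v')-\Theta_k(v)-\mathrm D\Theta_k(v)(v'-v)\big|\lesssim\frac{|v'-v|^2}{t+t'} .
\end{equation}
If $t/2\le t'\le2t$, this is Taylor's formula with integral remainder on the segment $[v,v']$. Otherwise $|v'-v|\ge|t'-t|\ge(t+t')/3$, while the left-hand side is $\lesssim t+t'$.

We apply \eqref{taylor} with $v=(F,W)$ and $v'=(F',W')$, and sum over $z'$. Since $\cL F=0$,
\[
\sum_k|\cL\Phi^k|\lesssim|\cL W|+\cI(F,W)+\cI(W,W).
\]
Proposition \ref{W} ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Main1}}

Since $\cM f\le\rho^\uparrow$, Proposition \ref{rho} gives $\|\cM f\|_1\le32$. We must show that $\|d\Delta^{-1/2}f\|_{\Ha}\lesssim\|\cM f\|_1^{1/2}$.

Let $\Omega_k=\{W^\uparrow>2^{k-1}\}$. By Proposition \ref{W},
\[
\sum_k2^km(\Omega_k)\le4\|W^\uparrow\|_1\lesssim\|\cM f\|_1\lesssim1 .
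\]
The function $\Phi^k$ vanishes outside $\Omega_k\times\N$ and is bounded by $2^{k+1}$, so $[\Phi^k]\le2^{k+1}m(\Omega_k)$. Thus $b_{k,K}=\Pi_K\Phi^k$ vanishes outside $\Omega_k$, and Lemma \ref{rellich} gives, uniformly in $K$,
\begin{equation}\label{atomsize}
m(\Omega_k)^{\frac12}\|db_{k,K}\|_{L^2(E)}\lesssim\lambda_k:=\big(2^km(\Omega_k)\big)^{\frac12}\big(2^km(\Omega_k)+A_k\big)^{\frac12}.
\end{equation}
By the Cauchy--Schwarz inequality and Proposition \ref{pieces},
\[
\sum_k\lambda_k\lesssim\|\cM f\|_1^{\frac12}.
\]

We now let $K\to\infty$ in the identity $d\,\Pi_KF=\sum_kdb_{k,K}$. If $\Omega_k=\Gamma$, we first subtract a constant from $b_{k,K}$, so that it vanishes at a fixed vertex. By \eqref{atomsize} and connectedness, $b_{k,K}(x)$ is then bounded in $K$ for every $k$ and $x$. Along a diagonal subsequence, $b_{k,K}\to b_k$ pointwise for every $k$. The limit $b_k$ vanishes outside $\Omega_k$, and satisfies \eqref{atomsize} by Fatou's lemma.

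By \eqref{atL1} and \eqref{atomsize}, $\mu_{xy}|db_{k,K}(x,y)|\lesssim\lambda_k$. We may therefore pass to the limit term by term, and Lemma \ref{approx} gives
\[
d\Delta^{-\frac12}f=dSf+\sum_kdb_k .
\]
The series has norm $\lesssim\sum_k\lambda_k$ in $\Ha(E)$.

Finally, $\|d\mathbf 1_{\{x\}}\|_{L^2(E)}^2\le m(x)$, so $d\mathbf 1_{\{x\}}/m(x)$ is an atom for every $x$. Hence
\[
\|dSf\|_{\Ha}\le\|Sf\|_1\lesssim\|f\|_1\le\|\cM f\|_1^{\frac12},
\]
where we used $\|f\|_1\le\min(1,\|\cM f\|_1)$. \qed

\section{Inclusions between Hardy spaces}

In this section we assume \eqref{DV} and fix $D>d_0$. Constants may depend on the doubling constant, $D$, $M$ and $\epsilon$.

\subsection{Reduction to molecules of order one}

Carne's formula \cite{Carne} states that $P^k=\EE\,T_{|S_k|}(P)$, where the $T_j$ are the Chebyshev polynomials and $S_k$ is the simple random walk on $\Z$. On any graph it gives, for $A,A'\subset\Gamma$ and $k\ge1$,
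\[
\|\mathbf 1_AP^k\mathbf 1_{A'}\|_{2\to2}\le2\exp\big(-\dist(A,A')^2/2k\big).
\]
Inserting this in $(I+s\Delta)^{-1}=\frac1{1+s}\sum_{k\ge0}(\frac s{1+s})^kP^k$, we get, for $s\ge1$,
\begin{equation}\label{gaffney}
\|\mathbf 1_A(I+s\Delta)^{-1}\mathbf 1_{A'}\|_{2\to2}\lesssim\exp\big(-c\dist(A,A')/\sqrt s\big).
\end{equation}

\begin{lem}\label{orderone}
An $(M,\epsilon)$-molecule can be written $a=s\Delta\tilde b$, where $a$ and $\tilde b$ both satisfy \eqref{size} up to a constant.
\end{lem}

\begin{proof}
According to the type of the molecule, take
\[
\tilde b=\frac1s\sum_{k<s_1}P^k\prod_{i\ge2}(I-P^{s_i})b\qquad\text{or}\qquad\tilde b=(I+s\Delta)^{-1}[I-(I+s\Delta)^{-1}]^{M-1}b .
\]
Bounds of the form \eqref{gaffney} are stable under composition, so they hold for the operators $b\mapsto a$ and $b\mapsto\tilde b$. As in \cite[Section 2.2]{Fen}, we split $b$ into its part on $C_{j-1}(B)\cup C_j(B)\cup C_{j+1}(B)$ and the rest, with $C_0(B)=\emptyset$. This bounds the $L^2(C_j(B))$ norms of $a$ and $\tilde b$ by a constant times
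\[
2^{-j\epsilon}V(2^jB)^{-\frac12}+e^{-c2^j}V(B)^{-\frac12}\lesssim2^{-j\epsilon}V(2^jB)^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Main3}}

By Remark \ref{basic} and Corollary \ref{Main2}, it suffices to prove $\|a\|_{\Hm}\lesssim1$ for each molecule $a$. Let $B$ be its ball, of radius $r=\sqrt s\ge1$. By Lemma \ref{orderone}, $a=r^2\Delta\tilde b$ with
\[
\|a\|_2\lesssim V(B)^{-\frac12},\qquad\|a\|_1+\|\tilde b\|_1\lesssim1,\qquad\|a\|_{L^1(\Gamma\setminus RB)}\lesssim R^{-\epsilon}\quad(R\ge1).
\]
Let $\gamma=\min(1,2\epsilon)$. We claim that
\begin{equation}\label{claim}
\lambda\capa_a(\lambda)\lesssim\lambda V(B)R^{2D+2}+R^{-\gamma}\qquad\forall\lambda>0,\ \forall R\ge1 .
\end{equation}
For $\lambda V(B)<1$, optimizing in $R$ then gives $\lambda\capa_a(\lambda)\lesssim(\lambda V(B))^{\gamma/(2D+2+\gamma)}$. For $\lambda V(B)\ge1$, \eqref{cap} gives $\lambda\capa_a(\lambda)\lesssim(\lambda V(B))^{-1}$. Hence $\int_0^\infty\capa_a(\lambda)\,d\lambda\lesssim1$, and only \eqref{claim} remains to be proved.

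\smallskip
\noindent\textbf{1. A superharmonic majorant.} Let $\xi=(Rr)^{-1}$, and let $Q_\xi$ be the killed Poisson operator of Appendix A. Put
\[
F_n=Q^na,\qquad F^\xi_n=Q_\xi^na,\qquad U_n=Q_\xi^n|a|,\qquad\tilde U=\min(U,\lambda).
\]
With $\zeta=(1+\xi^2/3)^{-1}$, one has $1-\zeta^\tau=\frac{\xi^2}3\sum_{t<\tau}\zeta^{\tau-t}$. The Markov property then gives $F=F^\xi+\xi^2\cG F^\xi$, so that
\[
|F|\le U+\xi^2\cG|F^\xi| .
\]
Since $\cL U=-\xi^2U$, we have $\cL\tilde U\ge-\xi^2\tilde U$. Therefore
\[
H=\tilde U+\xi^2\cG\big(\tilde U+|F^\xi|\big)
\]
is superharmonic, and $H\ge\min(|F|,\lambda)$. It follows that $H\ge\lambda e_\lambda$. As $\|\tilde U_n\|_1\to0$, Lemma \ref{mass}(i) and \eqref{green} yield
\[
\lambda\capa_a(\lambda)\le\lim_n\|H_n\|_1\le\xi^2\int|F^\xi|\,d\nu+\xi^2\int\tilde U\,d\nu .
\]

\noindent\textbf{2. Estimate of the first term.} By Lemma \ref{killed},
\[
\|F^\xi_n\|_1\lesssim\min\Big(\frac{r^2}{n^2},e^{-\xi n/2}\Big)\le\frac rn\,e^{-\xi n/4}.
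\]
Hence $\xi^2\int|F^\xi|\,d\nu\lesssim\xi r=R^{-1}$.

\smallskip
\noindent\textbf{3. Estimate of the second term.} The points $(x,n)$ with $x\in2R^2B$ and $n\le R^2r$ contribute at most
\[
\xi^2(R^2r)^2\lambda V(2R^2B)\lesssim\lambda V(B)R^{2D+2}.
\]
The points with $n>R^2r$ contribute at most $\xi^2\sum_{n>R^2r}ne^{-\xi n/2}\|a\|_1\lesssim e^{-R/4}$.

For the points with $x\notin2R^2B$, Lemma \ref{killed} gives $\xi^2\sum_nnU_n=(I+R^2r^2\Delta)^{-1}|a|$. We split $|a|$ into its parts outside and inside $R^2B$. For the first we use the $L^1$ contractivity of the resolvent. For the second we use \eqref{gaffney} and the Cauchy--Schwarz inequality on dyadic annuli. The contribution of these points is at most a constant times
\[
\|a\|_{L^1(\Gamma\setminus R^2B)}+\sum_{i\ge1}V(2^{i+1}R^2B)^{\frac12}e^{-c2^iR}\|a\|_2\lesssim R^{-2\epsilon}+R^{-1}.
\]
This proves \eqref{claim}. \qed

\section{Counterexamples}

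\subsection{Proof of Theorem \ref{Main4}}

The functions $f_K$ are sums of $K$ eigenfunctions. Each eigenfunction describes a reservoir that empties slowly through a long channel, and all of them carry a current of the same size and sign in this channel.

\smallskip
\noindent\textbf{1. The graph.} Given $K\ge1$ and a large integer $\ell$, set
\[
N=4^K,\qquad\Lambda=1+\log\ell,\qquad T=8\Lambda,\qquad\delta=\frac1{8\ell(\ell+1)} .
\]
A \emph{tooth} is the path $\{-N+1,\dots,\ell+1\}$, with root $\ell+1$ and weights
\[
\mu_{x,x+1}=\delta/T\quad(-N<x\le0),\qquad\mu_{x,x+1}=\delta x(x+1)\quad(1\le x\le\ell).
\]
Start from $\Z$, with edge weights $\frac18$. For each $K$, attach two copies of the tooth with parameters $(K,\ell_K)$, by their roots, at a point $p_K\in\Z$. Here $\ell_K$ will be chosen below, and $p_K-p_{K-1}\ge4^K+\ell_K$.

Add loops so that $m\equiv1$. Each vertex has at most four other neighbours, joined to it by weights at most $\frac18$, so \eqref{LB} holds. A ball of radius $r\ge1$ contains $O(r)$ points of $\Z$ and of the leftmost pair of teeth that it meets. By the spacing condition, the other teeth that it meets have total length $O(r)$. So $V(x,r)\simeq r$.

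Below, $C_K$ denotes constants that depend on $K$ only.

\smallskip
\noindent\textbf{2. Eigenfunctions.} Let $\phi\in(0,\pi)$ and $\sigma=(2-2\cos\phi)/T\le4/T$. Starting from $v(\ell+1)=0$ and $J_\ell=1$, define for $x=\ell,\dots,1$
\[
v(x)=v(x+1)+\frac{J_x}{x(x+1)},\qquad J_{x-1}=J_x-\sigma v(x).
\]
Since $\sigma\sum_{x\le\ell}1/x\le\frac12$, a downward induction gives
\begin{equation}\label{current}
0\le v(x)\le\frac1x,\qquad\frac12\le J_x\le1 .
\end{equation}
Let $u=v$ on $\{1,\dots,\ell+1\}$, and $u(x)=\alpha\cos((x+N-\frac12)\phi)$ for $x\le0$. Then $\Delta u=\delta\sigma u$ at every vertex of the tooth other than the root, provided that the values and the currents match:
\[
\alpha\cos\big((N+\tfrac12)\phi\big)=v(1),\qquad2\alpha\sin(N\phi)\sin(\phi/2)=TJ_0 .
\]
Eliminating $\alpha$, we need
\begin{equation}\label{match}
\cos\big((N+\tfrac12)\phi\big)=\frac{2v(1)}{TJ_0}\sin(N\phi)\sin(\phi/2).
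\end{equation}
The right-hand side is continuous in $\phi$ and at most $4/T$ in modulus. The left-hand side changes sign at $\phi_j=\frac{(2j-1)\pi}{2N+1}$ for $1\le j\le N$, and $\sin(N\phi_j)\ne0$. So for large $\ell$, equation \eqref{match} has a solution that tends to $\phi_j$ as $\ell\to\infty$, and the corresponding $\alpha$ satisfies $|\alpha|\le C_KT$.

We extend $u$ by $-u$ on the twin tooth and by $0$ elsewhere. The two currents cancel at the root, so $u$ is an eigenfunction of $\Delta$ on the whole graph.

Take $j=1,4,\dots,4^{K-1}$, and note that $\sin^2(\phi_{4j}/2)>6\sin^2(\phi_j/2)$. For large $\ell$ we obtain eigenfunctions $u_1,\dots,u_K$, whose eigenvalues $\lambda_i$ satisfy
\[
\lambda_{i+1}\ge4\lambda_i,\qquad C_K^{-1}\delta/\Lambda\le\lambda_i\le\delta/\Lambda .
\]
By \eqref{current} and the bound on $\alpha$, we have $\|u_i\|_1\le C_K\Lambda$. We set
\[
f=\sum_{i=1}^K\lambda_i^{\frac12}u_i .
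\]

\noindent\textbf{3. The Riesz transform.} We have $\Delta^{-1/2}f=\sum_iu_i$. By \eqref{current}, $\nabla\Delta^{-1/2}f(x)\gtrsim K\delta^{1/2}/x$ for $1\le x\le\ell$. Hence
\begin{equation}\label{ex1}
\|\nabla\Delta^{-\frac12}f\|_1\gtrsim K\delta^{\frac12}\Lambda .
\end{equation}

\noindent\textbf{4. The vertical functionals.} One has $\sup_l|P^lu_i|=|u_i|$ and $G_\beta u_i\le C_\beta|u_i|$. Moreover $\cM f\le\sup_l|P^lf|$. Therefore
\begin{equation}\label{ex2}
\|\cM f\|_1\le\big\|\sup_l|P^lf|\big\|_1\le C_K(\delta\Lambda)^{\frac12},\qquad\|G_\beta f\|_1\le C_\beta C_K(\delta\Lambda)^{\frac12}.
\end{equation}
On each edge,
\[
\sum_{l\ge0}|dP^lf|^2=\sum_{i,j}\frac{\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j-\lambda_i\lambda_j}\,du_i\,du_j\le\sum_{i,j}2^{-|i-j|}|du_i\,du_j|\le3\sum_i(du_i)^2 .
\]
So $(G_\nabla f)^2\le3\sum_i(\nabla u_i)^2$. Now $\nabla u_i(x)\lesssim\delta^{1/2}/x$ for $2\le x\le\ell+1$, and $\nabla u_i(x)\le C_K(\delta\Lambda)^{1/2}$ for $x\le1$. It follows that
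\begin{equation}\label{ex3}
\|G_\nabla f\|_1\lesssim K^{\frac12}\delta^{\frac12}\Lambda+C_K(\delta\Lambda)^{\frac12}.
\end{equation}

\noindent\textbf{5. The Hardy norm.} The harmonic extension of $u=u_i$ is $q(\lambda_i)^nu$, and $q(\lambda_i)\le e^{-\sqrt{\lambda_i}/2}$ by Lemma \ref{killed}. We bound the supremum along a path by the sum along the path, and use \eqref{green}:
\[
\sup_n\sum_x\EE_{(x,n)}(u^*)^{\frac12}\le\big\||u|^{\frac12}\big\|_1\Big(1+3\sum_{n\ge1}n\,q(\lambda_i)^{\frac n2}\Big)\le C_K\ell^{\frac72}\|u\|_1^{\frac12}.
\]
Here we used that $u$ is supported on at most $C_K\ell$ points, and that $1/\lambda_i\le C_K\ell^3$.

Let $t_0=\ell^{-7}\|u\|_1$. As $\min(u^*,t_0)\le(t_0u^*)^{1/2}$, we get $\int_0^{t_0}\capa_u(t)\,dt\le C_K\|u\|_1$. For $t>t_0$ we use $\capa_u(t)\le\|u\|_1/t$. For $t\ge\|u\|_1\ge\|u\|_\infty$, we have $\capa_u(t)=0$. Thus $\|u\|_{\Hm}\le C_K\Lambda\|u\|_1$, and
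\begin{equation}\label{ex4}
\|f\|_{\Hm}\le C_K\delta^{\frac12}\Lambda^{\frac32}.
\end{equation}

\noindent\textbf{6. Conclusion.} Choose $\ell=\ell_K$ so large that $\Lambda\ge K$ and that the constants $C_K$ in \eqref{ex2}--\eqref{ex4} are at most $\Lambda^{1/K}$. Let $f_K=f/\|\nabla\Delta^{-1/2}f\|_1$. Then (i) follows from \eqref{ex1}, \eqref{ex2} and \eqref{ex3}. By \eqref{ex1}, \eqref{ex2} and \eqref{ex4},
\[
\|\cM f_K\|_1^{1-\theta}\|f_K\|_{\Hm}^\theta\lesssim\Lambda^{\theta-\frac12+\frac1K},
\]
which gives (ii). \qed

\begin{rmq}
The exponent $\frac12$ is also optimal for the $L^1(E)$ estimate of Corollary \ref{Main2}, in the class of all graphs. In the tooth, take $\delta=\frac18$ and $\Lambda=2\ell$, with $m(x)=2^x$ for $x\ge1$ and $\mu_{x,x+1}=\delta2^x$ for $1\le x\le\ell$. The recursion of Step 2 becomes
\[
v(x)=v(x+1)+2^{-x}J_x,\qquad J_{x-1}=J_x-\sigma2^xv(x).
\]
It gives $0\le v(x)\le2^{1-x}$ and $\frac12\le J_x\le1$, and \eqref{match} is unchanged. Hence $\|d\Delta^{-1/2}f\|_{L^1(E)}\gtrsim K\Lambda$. The estimates \eqref{ex2} and \eqref{ex4} hold as before, with $t_0=8^{-\ell}\|u\|_1$ in Step 5.
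\end{rmq}

\subsection{Proof of Theorem \ref{Main5}}

Give the edges of $\Z^D$ the weight $\frac1{8D}$. For each $j\ge1$, attach two new vertices $x_j^\pm$ to the point $(j,0,\dots,0)$, by edges of weight $1/T_j$, where $T_j=16^j$. Add loops so that $m\equiv1$. This graph has bounded degree, satisfies \eqref{LB}, and $V(x,r)\simeq r^D$. The function $\psi_j=\mathbf 1_{\{x_j^+\}}-\mathbf 1_{\{x_j^-\}}$ satisfies $\Delta\psi_j=\psi_j/T_j$.

For $K\ge1$, let $s=(2K+1)^2$, $B=B(0,\sqrt s)$ and
\[
b=(2KV(B))^{-\frac12}\sum_{j=K}^{2K-1}\psi_j,\qquad a=(I-P^s)^Mb=\sum_{j=K}^{2K-1}\alpha_j\psi_j .
\]
The function $b$ is supported in $B$, and $\|b\|_2=V(B)^{-1/2}$. So $a$ is an $(M,\epsilon)$-molecule, up to a constant independent of $K$. Since $s\le T_j$ and $M\le D/4$,
\[
\alpha_j\gtrsim K^{-\frac12}s^{-\frac D4}(s/T_j)^M\ge K^{-\frac12}T_j^{-\frac D4}.
\]

If $\dist(x,0)\le4^j/2$, then $\dist(x,x_j^+)^2\le T_j$. In the definition of $L_\beta a(x)$, we keep only the terms with $y=x_j^+$ and $T_j\le l\le2T_j$. This gives
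\[
L_\beta a(x)\gtrsim\alpha_jT_j^{-\frac D4}\gtrsim K^{-\frac12}T_j^{-\frac D2}.
\]
The annuli $\{4^{j-1}/2<\dist(x,0)\le4^j/2\}$ are disjoint and have measure $\simeq T_j^{D/2}$. Summing over $K\le j<2K$, we obtain $\|L_\beta a\|_1\gtrsim K^{1/2}$.

On the other hand, $\|a\|_{\Hm}\lesssim1$ by Theorem \ref{Main3}. By the open mapping theorem, the inclusion $\Hq(\Gamma)\subset\Hm(\Gamma)$ is strict. \qed

\appendix

\section{The killed Poisson operator}

For $0\le\xi\le1$, let
\[
Q_\xi g(x)=\EE_{(x,1)}\big[(1+\xi^2/3)^{-\tau}g(X_\tau)\big].
\]
This operator is a power series in $P$ with nonnegative coefficients, and $Q_0=Q$. By the Markov property, $Q_\xi^n$ is given by the same formula with starting point $(x,n)$. Conditioning on the first step gives
\begin{equation}\label{Qxi}
(I-Q_\xi)^2=(\Delta+\xi^2)Q_\xi .
\end{equation}
In particular, $U_n=Q_\xi^ng$ satisfies $\cL U=-\xi^2U$.

\begin{lem}\label{killed}
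For $0\le\xi\le1$ and $n\ge1$,
\[
\|Q_\xi\|_{1\to1}\le q(\xi^2)\le e^{-\xi/2},\qquad\|\Delta Q_\xi^n\|_{1\to1}\lesssim n^{-2}.
\]
If $\xi>0$, then $\sum_{n\ge1}nQ_\xi^n=(\Delta+\xi^2)^{-1}$.
\end{lem}

\begin{proof}
Applying \eqref{Qxi} to the constant function shows that the coefficients of $Q_\xi$ sum to $q(\xi^2)$. Writing $q(\xi^2)=e^{-t}$, we have $2\sinh(t/2)=\xi$, so $t\ge\xi/2$. The last assertion follows from \eqref{Qxi} and the identity $\sum nz^n=z/(1-z)^2$.

Let $A=\Delta+\xi^2$ and $g\in L^1(\Gamma)$. For $0\le k\le n$, set $O_k=(Q_\xi^{n-k}-Q_\xi^{n+k})g$. By \eqref{Qxi}, for $0<k<n$,
\[
O_{k+1}+O_{k-1}=(2+A)O_k=(3+\xi^2)O_k-PO_k .
\]
The right-hand side has $L^1$ norm at least $2\|O_k\|_1$. So $k\mapsto\|O_k\|_1$ is convex. It vanishes at $0$, whence $\|O_1\|_1\le\|O_n\|_1/n$. This means that
\[
\|(I-Q_\xi^2)Q_\xi^{n-1}\|_{1\to1}\le2/n .
\]
By \eqref{Qxi} again, $(I-Q_\xi^2)^2=A(4+A)Q_\xi^2$. Since $\|(4+A)^{-1}\|_{1\to1}\le\frac14$, we get $\|AQ_\xi^{2n}\|_{1\to1}\le n^{-2}$. As $Q_\xi$ is a contraction and $\|A\|_{1\to1}\le3$, it follows that $\|AQ_\xi^n\|_{1\to1}\lesssim n^{-2}$ for all $n\ge1$. Finally, $\xi^2\|Q_\xi^n\|_{1\to1}\le\xi^2e^{-\xi n/2}\lesssim n^{-2}$.
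\end{proof}

\begin{rmq}\label{nontrivial}
Since $f^*\le\sum_{t\le\tau}|F(Z_t)|$, \eqref{green} gives $\|f\|_{\Hm}\le\|f\|_1+3\sum_nn\|Q^nf\|_1$. Lemma \ref{killed} implies $\|\Delta^2Q^n\|_{1\to1}\lesssim n^{-4}$. Hence $\|\Delta^2g\|_{\Hm}\lesssim\|g\|_1$ on every graph. In particular, the $L^2$ closure of $\Hm(\Gamma)\cap L^2(\Gamma)$ contains $(\ker\Delta)^\perp$.
\end{rmq}

\begin{thebibliography}{99}

\bibitem{AMR} P.~Auscher, A.~McIntosh and E.~Russ. Hardy spaces of differential forms on Riemannian manifolds. \emph{J. Geom. Anal.}, 18:192--248, 2008.

\bibitem{BD} T.~A. Bui and X.~T. Duong. Hardy spaces associated to the discrete Laplacians on graphs and boundedness of singular integrals. \emph{Trans. Amer. Math. Soc.}, 366:3451--3485, 2014.

\bibitem{BGS} D.~L. Burkholder, R.~F. Gundy and M.~L. Silverstein. A maximal function characterization of the class $H^p$. \emph{Trans. Amer. Math. Soc.}, 157:137--153, 1971.

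\bibitem{Carne} T.~K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.}, 109:399--405, 1985.

\bibitem{CCH} L.~Chen, T.~Coulhon and B.~Hua. Riesz transforms for bounded Laplacians on graphs. \emph{Math. Z.}, 294:397--417, 2020.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q. Li. The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503, 2026.

\bibitem{FS} C.~Fefferman and E.~M. Stein. $H^p$ spaces of several variables. \emph{Acta Math.}, 129:137--193, 1972.

\bibitem{Fen} J.~Feneuil. Hardy and BMO spaces on graphs, application to Riesz transform. arXiv:1411.3352, 2014.

\bibitem{Kre} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, Berlin, 1985.

\bibitem{LLL} Bo Li, Ji Li and Jinxia Li. A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup. arXiv:2610.21847, 2026.

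\bibitem{MMVV} A.~Martini, S.~Meda, M.~Vallarino and G.~Veronelli. Inclusions and noninclusions of Hardy type spaces on certain nondoubling manifolds. \emph{J. Funct. Anal.}, 286, 2024.

\bibitem{Mei} T.~Mei. An $H_1$-BMO duality theory in the framework of semigroups of operators. arXiv:1204.5082, 2012.

\bibitem{Meyer1} P.-A. Meyer. D\'emonstration probabiliste de certaines in\'egalit\'es de Littlewood--Paley. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511. Springer, 1976.

\bibitem{Meyer2} P.-A. Meyer. Le dual de $H^1(\R^\nu)$: d\'emonstrations probabilistes. In \emph{S\'eminaire de Probabilit\'es XI}, Lecture Notes in Math. 581. Springer, 1977.

\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068, 2026.

\bibitem{Russ} E.~Russ. $H^1$-$L^1$ boundedness of Riesz transforms on Riemannian manifolds and on graphs. \emph{Potential Anal.}, 14:301--330, 2001.

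\bibitem{San} F.~Santagati. Hardy spaces on homogeneous trees with flow measures. arXiv:2107.09958, 2021.

\bibitem{Stein} E.~M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Ann. of Math. Studies 63. Princeton University Press, 1970.

\bibitem{Var} N.~Th. Varopoulos. Aspects of probabilistic Littlewood--Paley theory. \emph{J. Funct. Anal.}, 38:25--60, 1980.

\bibitem{Wang} Z.~Wang. Endpoint Riesz transforms on normalized graphs. arXiv:2609.28531, 2026.

\end{thebibliography}

\end{document}
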